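# A short proof of exponential stability for the Navier–Stokes/Mullins–Sekerka system with boundary contact

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega=\Sigma\times(L_1,L_2)$, where $\Sigma\subset\mathbb R^2$ is a smooth bounded domain and $L_1<0<L_2$. Two fluids with constant densities $\rho^\pm>0$ and viscosities $\mu^\pm>0$ fill $\Omega$. They are separated by an interface $\Gamma(t)$ with surface tension $\sigma>0$, normal $\nu_\Gamma$, normal velocity $V$ and mean curvature $H$. With $Tu=\mu(\nabla u+\nabla u^\top)$, the equations are
$$
\begin{gathered}
\rho\partial_tu+\big((\rho u+[\![\rho]\!]\nabla\eta)\cdot\nabla\big)u-\mu\Delta u+\nabla\pi=0,\quad \operatorname{div}u=0,\quad \Delta\eta=0\quad\text{off }\Gamma,\\
[\![u]\!]=0,\quad [\![\pi I-Tu]\!]\nu_\Gamma=\sigma H\nu_\Gamma,\quad \eta=\sigma H,\quad V=u\cdot\nu_\Gamma-[\![\nu_\Gamma\cdot\nabla\eta]\!]\quad\text{on }\Gamma .
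\end{gathered}\tag{1}
$$
The interface meets the wall $S_1=\partial\Sigma\times(L_1,L_2)$ at a right angle. The velocity satisfies pure slip on $S_1$ and vanishes on $S_2=\Sigma\times\{L_1,L_2\}$. The potential satisfies $\partial_\nu\eta=0$ on $\partial\Omega$.

**Known results.** Abels and Wilke [AW] proved well-posedness and stability of spheres for equal densities and no boundary contact. Abels, Rauchecker and Wilke [ARW] treated the Mullins–Sekerka problem with boundary contact. Rauchecker and Wilke [RW] proved that (1) is locally well posed for small data. Their main result (Section 6.3 there) is that solutions starting near the flat equilibrium are global, stay near it, and converge exponentially. See also the thesis [R]. I know of no later proof.

Their proof combines two linear theories obtained by localization: that of [ARW], and Wilke's theorem [W] on the Stokes system with a fixed interface. It then analyses the spectrum of the coupled operator and parametrizes the nonlinear phase manifold. Finally it splits the solution between two coupled systems and applies the implicit function theorem in exponentially weighted spaces.

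**What is new.** We prove both results of [RW], in the same spaces, by an argument on the single time interval $(0,1)$.

* The linearized Mullins–Sekerka operator is $2\sigma(1-\Delta_N)^{3/2}$ plus a lower order term, globally on $\Sigma$. A short lemma therefore replaces the theory of [ARW].
* One energy inequality gives solvability of the coupled linear problem, through the Fredholm alternative. No small-time estimates are needed.
* The same inequality, together with the linear estimate applied to $tz$, shows that the time-one map shrinks an explicit norm. This replaces the spectral analysis, the parametrization, the splitting and the weighted spaces.

No result of [RW], [AW] or [ARW] is used. Apart from textbook facts, the only input is Wilke's fixed-interface Stokes theorem, which [RW] also quotes without proof.

Several ideas are borrowed. That the velocity is of lower order in the interface equation comes from [AW]. That the normal stress datum needs no time regularity appears in [PS1]. The third order principal part is familiar from [ES, ARW]. The use of a strong and a weak norm in Proposition 5 follows the pattern of the Lasota–Yorke inequality [LY].

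## 2. The theorem

Identify $\Sigma$ with $\Sigma\times\{0\}$. Put $\Omega^\pm=\Omega\cap\{\pm x_3>0\}$ and $\dot\Omega=\Omega^+\cup\Omega^-$. Jumps are upper minus lower traces, and primes denote horizontal components.

Let $\Gamma(t)$ be the graph of $h(\cdot,t)$. Fix $\chi\in C_c^\infty(L_1,L_2)$ equal to $1$ near $0$. As in [RW], pull back by $x\mapsto x+\theta e_3$, where $\theta=\chi(x_3)h(x',t)$. Set
$$
J=1+\partial_3\theta,\quad \nabla_h=\nabla-J^{-1}\nabla\theta\,\partial_3,\quad N=(-\nabla h,1),\quad \tau_i=e_i+\partial_ih\,e_3,\quad H(h)=\operatorname{div}\frac{\nabla h}{|N|}.
$$
Define $\operatorname{div}_h,\Delta_h,T_h$ by replacing $\nabla$ with $\nabla_h$. For $z=(u,\pi,h,\eta)$, system (1) becomes $\mathcal F(z)=(F_1,\dots,F_7)=0$, where
$$
\begin{aligned}
F_1&=\rho\partial_tu-\mu\Delta_hu+\nabla_h\pi-\rho J^{-1}\partial_t\theta\,\partial_3u+\big((\rho u+[\![\rho]\!]\nabla_h\eta)\cdot\nabla_h\big)u,\\
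F_2&=J\operatorname{div}_hu,\\
F_3&=-\big(\tau_i\cdot[\![T_hu]\!]N\big)_{i=1,2},\\
F_4&=[\![\pi]\!]-e_3\cdot[\![T_hu]\!]N-\sigma H(h),\\
F_5&=\partial_th-u\cdot N+[\![N\cdot\nabla_h\eta]\!],\\
F_6&=\Delta_h\eta,\qquad F_7=\eta|_\Sigma-\sigma H(h).
\end{aligned}
$$
The remaining conditions are linear:
$$
\begin{gathered}
[\![u]\!]=0,\qquad u=0\text{ on }S_2,\qquad u\cdot\nu=0\text{ and }(Tu)\nu\parallel\nu\text{ on }S_1,\\
\partial_\nu h=0\text{ on }\partial\Sigma,\qquad [\![\eta]\!]=0,\qquad \partial_\nu\eta=0\text{ on }\partial\Omega .
\end{gathered}\tag{2}
$$
Indeed, $\partial_\nu\theta=0$ on $\partial\Omega$ and $\partial_3u\cdot\nu=0$ on $S_1$. Hence $\nu\cdot\nabla_h\eta=\partial_\nu\eta$ on $\partial\Omega$, and $(T_hu)\nu=(Tu)\nu$ on $S_1$.

We take $p,q,r\in(1,\infty)$ with
$$
q<2,\qquad 3<r\le\frac{2q}{3-q},\qquad \frac1p+\frac1r<\frac12 .\tag{3}
$$
These conditions imply $q>9/5$ and $r<4<p$. The standing assumptions of [RW, Section 4.2] are
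$$
p>6,\qquad \max\{\tfrac95,\tfrac{2p}{p+1}\}<q<2,\qquad 3<r<\tfrac{7q}{6-q},
$$
and they imply (3). Section 7 covers the case in which the last bound is relaxed to $r<7/2$.

Put $Y_0=W^{1-1/q}_q(\Sigma)$ and $Y_1=\{h\in W^{4-1/q}_q(\Sigma):\partial_\nu h=0\}$. For an interval $I$, let $\mathbb E(I)$ be the Banach space of all $z$ satisfying (2), $\int_\Omega\pi=0$, and
$$
\begin{aligned}
u&\in W^1_r(I;L_r(\Omega))\cap L_r(I;W^2_r(\dot\Omega)),&\pi&\in L_r(I;W^1_r(\dot\Omega)),\\
h&\in W^1_p(I;Y_0)\cap L_p(I;Y_1),&\eta&\in L_p(I;W^2_q(\dot\Omega)).
\end{aligned}
$$
An omitted time interval is always $(0,1)$. The state space is
$$
X=\{(u,h)\in W^{2-2/r}_r(\dot\Omega)\times B^{4-1/q-3/p}_{qp}(\Sigma):\ u,h\text{ satisfy (2)}\}.
$$
Write $z[t]=(u(t),h(t))$. By the trace theorem, $z\mapsto z[\cdot]$ is bounded from $\mathbb E$ to $C([0,1];X)$.

A *solution* lies in $\mathbb E(I)$ on bounded intervals and satisfies $J>0$ and $\mathcal F(z)=0$. A state is *admissible* if $F_2=0$ and $F_3=0$ hold for it. These are the compatibility conditions of [RW]: incompressibility and continuity of the tangential stress. For each small constant $m$, the quadruple $z_m=(0,0,m,0)$ is a solution.

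Finally, put $s=\frac12-\frac1{2r}$ and
$$
\mathbb G=W^s_r(L_r(\Sigma))\cap L_r(W^{1-1/r}_r(\Sigma)).
$$

**Theorem.** *Assume (3). There are $\delta,\beta,C>0$ with the following property. Let $(u_0,h_0)\in X$ be admissible with norm at most $\delta$, and let $m$ be the mean of $h_0$. Then there is a solution $z$ on $[0,\infty)$ with $z[0]=(u_0,h_0)$. It is unique on every interval $[0,t_1]$, and for all $t\ge0$,*
$$
\|(u(t),h(t)-m)\|_X+\|z-z_m\|_{\mathbb E(t,\infty)}\le Ce^{-\beta t}\|(u_0,h_0-m)\|_X.\tag{4}
$$
*If $r<7q/(6-q)$, then also $[\![\pi]\!]\in\mathbb G$ on every unit time interval.*

Estimate (4) contains stability, exponential convergence and regularity on $\mathbb R_+$. The densities need not be equal.

## 3. Quoted results

We use the standard Sobolev, trace, interpolation, Poincaré and Korn inequalities. In particular, the one-sided traces of $\nabla u$ on $\Sigma$ are bounded from $\mathbb E$ to $\mathbb G$. We also use the following facts.

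**(A) The Laplacian** ([T, §§1.14, 1.15, 4.3.3], [PS2, Ch. 6]). On a smooth compact manifold with boundary, the Neumann and Dirichlet Laplacians $\Delta_N,\Delta_D$ have $W^2_a$-regularity for $1<a<\infty$. The operator $A=(1-\Delta)^{1/2}$ and its powers are sectorial of angle $0$ in $L_a$. In the Neumann case $D(A)=W^1_a$.

For $0<\lambda<j$, the space $D^\lambda_{ab}=(L_a,D(A^j))_{\lambda/j,b}$ does not depend on $j$, and $A:D^{\lambda+1}_{ab}\to D^\lambda_{ab}$ is an isomorphism. It equals $B^\lambda_{ab}$ with the following boundary conditions.

* Neumann case: none if $\lambda<1+1/a$, and only $\partial_\nu v=0$ if $1+1/a<\lambda<3+1/a$.
* Dirichlet case: none if $\lambda<1/a$, and only zero trace if $1/a<\lambda<2$.

**(B) Analytic semigroups** ([PS2, §§3.4, 3.5], [DG], [D]). Let $B$ be invertible and sectorial of angle less than $\pi/2$ in a Banach space $Z$. Write $Z_{\alpha,a}=(Z,D(B))_{\alpha,a}$, with $1<a<\infty$.

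1. If $1/a<\alpha\le1$ and $v\in Z_{\alpha-1/a,a}$, then $e^{-tB}v\in W^\alpha_a(\mathbb R_+;Z)\cap L_a(\mathbb R_+;D(B^\alpha))$. If $\alpha<1$, it also lies in $L_a(\mathbb R_+;Z_{\alpha,a})$.
2. For $0<\alpha<1$, the part of $B$ in $Z_{\alpha,a}$ has maximal $L_p$-regularity for all $1<p<\infty$. On bounded intervals this persists under perturbations of relative bound zero.

**(S) The Stokes system with a fixed interface** ([W, Theorem A.11]). Let $\hat H^{-1}_r$ be the dual of $W^1_{r'}(\Omega)/\mathbb R$. Suppose that
$$
f_1\in L_r(L_r(\Omega)),\quad f_2\in L_r(W^1_r(\dot\Omega))\cap W^1_r(\hat H^{-1}_r),\quad f_3\in\mathbb G^2,\quad f_3\cdot\nu=0\text{ on }\partial\Sigma.\tag{5}
$$
Let $u_0\in W_r^{2-2/r}(\dot\Omega)$ satisfy (2), $\operatorname{div}u_0=f_2(0)$ and $-([\![Tu_0]\!]e_3)'=f_3(0)$. Then for $g=0$ the problem
$$
\rho\partial_tu-\mu\Delta u+\nabla\pi=f_1,\quad \operatorname{div}u=f_2,\quad [\![\pi I-Tu]\!]e_3=(f_3,g),\quad u(0)=u_0
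$$
has a unique solution with the regularity and boundary conditions required in $\mathbb E$.

In [W] this is stated on $\mathbb R_+$ with $\partial_t+\omega$ in place of $\partial_t$. To obtain our version, reflect the data at $t=1$, cut off, and multiply by $e^{-\omega t}$. Uniqueness follows by testing with $u$.

The result extends to every $g\in L_r(W^{1-1/r}_r(\Sigma))$: subtract from the pressure a function in $L_r(W^1_r(\dot\Omega))$ with jump $g$. This changes only $f_1$.

## 4. The map $\mathcal F$ is smooth

Let $\mathbb F$ be the Banach space of all $(f_1,\dots,f_7)$ satisfying (5) and
$$
f_4\in L_r(W_r^{1-1/r}(\Sigma)),\quad f_5\in L_p(Y_0),\quad f_6\in L_p(L_q(\Omega)),\quad f_7\in L_p(W^{2-1/q}_q(\Sigma)).
$$
Let $\mathcal L$ be the linearization of $\mathcal F$ at $0$. Thus $\mathcal Lz=f$ means
$$
\begin{gathered}
\rho\partial_tu-\mu\Delta u+\nabla\pi=f_1,\qquad \operatorname{div}u=f_2,\qquad [\![\pi I-Tu]\!]e_3=(f_3,f_4+\sigma\Delta h),\\
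\partial_th-u_3+[\![\partial_3\eta]\!]=f_5,\qquad \Delta\eta=f_6,\qquad \eta|_\Sigma-\sigma\Delta h=f_7 .
\end{gathered}\tag{6}
$$
Norms without a subscript are those of $\mathbb E$, its components, or $\mathbb F$.

**Proposition 1.** *The map $\mathcal F$ is smooth from a neighbourhood of $0$ in $\mathbb E$ to $\mathbb F$. Hence, for small $R$ and $\|z\|,\|\tilde z\|\le R$,*
$$
\|\mathcal F(z)-\mathcal F(\tilde z)-\mathcal L(z-\tilde z)\|\le CR\|z-\tilde z\|.\tag{7}
$$
*Moreover, $\int_\Sigma h$ is constant along solutions.*

*Proof.* We show that $\mathcal F$ is composed of bounded multilinear maps and convergent power series in Banach algebras. Write $d_kv=v(\cdot+k)-v$ for time differences on $(0,1-k)$.

**(a) Coefficients.** Since $4-3/q-3/p>2-2/r$, the state $z[t]$ is continuous in $W^1_r(\Omega)\times W^2_r(\Sigma)$. So $\nabla\theta$, $J^{-1}$ and $N$ depend smoothly on $h$ in the Banach algebra $L_\infty(W^1_r(\Omega))$. As $r>3$, multiplication by $W^1_r(\Omega)$ is bounded on $L_r$, $L_q$, $W^1_r(\dot\Omega)$ and $W^1_q(\dot\Omega)$. After taking traces, this handles everything except the curvature, the last two terms of $F_1$, the time regularity of $F_2$ and $F_3$, and the edge condition on $F_3$.

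**(b) Curvature.** The standard inequality
$$
\|vw\|_{W^\lambda_q}\le C\big(\|v\|_\infty\|w\|_{W^\lambda_q}+\|v\|_{W^\lambda_q}\|w\|_\infty\big)
$$
makes $L_p(W^{3-1/q}_q(\Sigma))\cap L_\infty(L_\infty(\Sigma))$ a Banach algebra. It contains $\nabla h$. So $H$ is smooth with values in $L_p(W_q^{2-1/q}(\Sigma))\subset L_r(W_r^{1-1/r}(\Sigma))$.

**(c) Transport terms.** Interpolating between $L_r(W^1_r)$ and $L_\infty(W_r^{1-2/r})$ gives
$$
\nabla u\in L_a(W^{1-2/p}_r(\dot\Omega)),\qquad \tfrac1a+\tfrac1p=\tfrac1r .
$$
Since $1-2/p>2/r$, the space $W_r^{1-2/p}(\dot\Omega)$ embeds in $L_{3r}(\Omega)$ and in $L_r((L_1,L_2);L_\infty(\Sigma))$. By (3), also $W^1_q(\dot\Omega)\subset L_{3r/2}(\Omega)$ and $Y_0\subset L_r(\Sigma)$. Hölder's inequality gives
$$
\|v\nabla u\|_{L_r(L_r)}\le C\|v\|_{L_p(W^1_q(\dot\Omega))}\|u\|,\qquad
\|\phi\nabla u\|_{L_r(L_r)}\le C\|\phi\|_{L_p(Y_0)}\|u\|,\tag{8}
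$$
where $\phi$ is independent of $x_3$. Taking $v=u$, $v=\nabla\eta$ and $\phi=\partial_th$ completes $F_1$.

**(d) Divergence.** We have $J\operatorname{div}_hv=\operatorname{div}v+Q(\theta,v)$, where $Q(\theta,v)=\partial_3\theta\operatorname{div}'v'-\nabla'\theta\cdot\partial_3v'$. Being a sum of Jacobians, $Q$ has two divergence forms:
$$
Q(\theta,v)=\operatorname{div}\big(\partial_3\theta\,v',\,-\nabla'\theta\cdot v'\big)=\operatorname{div}\big(-\theta\,\partial_3v',\,\theta\operatorname{div}'v'\big).\tag{9}
$$
If $v$ satisfies the velocity conditions in (2), both fields have zero normal component on $\partial\Omega$ and no normal jump across $\Sigma$. Therefore
$$
\|Q(\theta,v)\|_{\hat H^{-1}_r}\le C\min\big\{\|\nabla\theta\|_\infty\|v\|_r,\ \|\theta\nabla v\|_r\big\}.
$$
Write $d_kQ(\theta,u)=Q(\theta(\cdot+k),d_ku)+Q(d_k\theta,u)$. Use the first bound on the first term. Use the second bound, and (8) with $\phi=d_kh$, on the second. This gives
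$$
\|d_kQ(\theta,u)\|_{L_r(\hat H^{-1}_r)}\le Ck\|h\|\|u\|.
$$
Since $\hat H^{-1}_r$ is reflexive, $Q$ is a bounded bilinear map into $W^1_r(\hat H_r^{-1})$.

**(e) Tangential stress.** Interpolating $\|d_kh\|_{L_p(Y_0)}\le k\|h\|$ with $\|d_kh\|_{L_p(Y_1)}\le2\|h\|$ bounds $d_kh$ by $Ck^\alpha\|h\|$ in $L_p(B_{qq}^{4-1/q-3\alpha})$. Taking $\alpha$ slightly larger than $s$ gives
$$
\|h\|_{W^s_r(W^\lambda_q(\Sigma))}\le C\|h\|\qquad\text{for }\lambda<4-1/q-3s.\tag{10}
$$
Since $s<3/8<1-1/q$, we may take $\lambda>1+2/q$. Thus $\nabla h$ lies in
$$
\mathbb M=W^s_r(C(\overline\Sigma))\cap L_\infty(W^1_r(\Sigma)).
$$
As $s>1/r$, functions of class $W^s_r$ in time are bounded. The product rule for $d_k$ then shows that $\mathbb M$ is a Banach algebra and that $\mathbb M\cdot\mathbb G\subset\mathbb G$. Now $J=1$ on $\Sigma$, so $F_3$ is a sum of polynomials in $\nabla h$ times traces of $\nabla u$. Hence $F_3$ is smooth into $\mathbb G^2$.

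On $\partial\Sigma$ we have $\sum\nu_i\tau_i=\nu$, $(T_hu)\nu\parallel\nu$ and $N\cdot\nu=0$. By symmetry of $T_hu$, it follows that $F_3\cdot\nu=-N\cdot[\![T_hu]\!]\nu=0$.

**(f) The mean of $h$.** For a solution, $v=u$ and $v=\nabla_h\eta$ both satisfy $\operatorname{div}_hv=0$ in $\Omega^\pm$ and $v\cdot\nu=0$ on $\partial\Omega$. Integrating $J\operatorname{div}_hv$ over $\Omega^\pm$ with the first form in (9) gives $\int_\Sigma v^\pm\cdot N=0$. So $F_5=0$ implies $\int_\Sigma\partial_th=0$. ∎

Since $1-2/r>1/r$, the expressions $F_2$ and $F_3$ depend continuously on the state in $X$, with values in $L_r$. In particular, every state of a solution is admissible.

## 5. The linear problem

**Lemma 2.** *Let $f_5,f_6,f_7$ be as in $\mathbb F$, and let $h_0\in B_{qp}^{4-1/q-3/p}(\Sigma)$ satisfy $\partial_\nu h_0=0$. There is a unique pair $(h,\eta)$, with the regularity and boundary conditions of $\mathbb E$, such that*
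$$
\partial_th+[\![\partial_3\eta]\!]=f_5,\qquad\Delta\eta=f_6,\qquad\eta|_\Sigma-\sigma\Delta h=f_7,\qquad h(0)=h_0 .
$$

*Proof.* We first show that for $f\in L_q(\Omega)$ and $b\in W^{2-1/q}_q(\Sigma)$ the problem
$$
\Delta\eta=f\text{ in }\dot\Omega,\qquad \eta|_\Sigma=b,\qquad\partial_\nu\eta=0\text{ on }\partial\Omega
$$
has a unique solution $\eta=\mathcal R(f,b)\in W^2_q(\dot\Omega)$. Uniqueness follows from Green's formula, as $W^2_q\subset W^1_2\cap L_\infty$.

For $b=0$, reflect $f|_{\Omega^+}$ oddly at $x_3=0$ and evenly at $x_3=L_2$. This gives a function of mean zero on the smooth manifold $\overline\Sigma\times(\mathbb R/4L_2\mathbb Z)$. The mean-zero solution of the Neumann problem there has the same symmetries, so it solves our problem in $\Omega^+$. The same works in $\Omega^-$.

For general $b$, let $A=(1-\Delta_N)^{1/2}$ in $L_q(\Sigma)$ and put
$$
Pb=\chi(x_3)e^{-|x_3|A}b .
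$$
Because $q<2$, fact (A) gives $W_q^{2-1/q}(\Sigma)=D_{qq}^{2-1/q}$. By (B1) applied to $Ab$, we have $Pb\in W^2_q(\dot\Omega)$, and $Pb$ satisfies the boundary conditions. Moreover,
$$
[\![\partial_3Pb]\!]=-2Ab,\qquad \Delta Pb=\big(\chi+\chi''-2\operatorname{sgn}(x_3)\chi'A\big)e^{-|x_3|A}b .
$$
Since $\chi'$ vanishes near $0$, we get $\|\Delta Pb\|_q\le C\|b\|_q$. The solution is $\mathcal R(f,b)=Pb+\mathcal R(f-\Delta Pb,0)$.

Now take $b=\sigma\Delta h=\sigma(1-A^2)h$ with $h\in Y_1$. These formulas give
$$
[\![\partial_3\mathcal R(0,\sigma\Delta h)]\!]=2\sigma A^3h+Kh,\qquad \|Kh\|_{Y_0}\le C\|h\|_{W^2_q}.
$$
So the system is equivalent to $\eta=\mathcal R(f_6,f_7+\sigma\Delta h)$ together with
$$
\partial_th+(2\sigma A^3+K)h=f_5-[\![\partial_3\mathcal R(f_6,f_7)]\!]\in L_p(Y_0),\qquad h(0)=h_0 .
$$
By (A) and $q<2$,
$$
Y_0=D_{qq}^{1-1/q},\qquad Y_1=D_{qq}^{4-1/q},\qquad h_0\in D_{qp}^{4-1/q-3/p}=(Y_0,Y_1)_{1-1/p,p}.
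$$
By interpolation, $K$ has relative bound zero. The claim follows from (B2) with $B=2\sigma A^3$. ∎

Define the quadratic energy
$$
E=\frac12\int_\Omega\rho|u|^2+\frac\sigma2\int_\Sigma|\nabla h|^2 .
$$

**Lemma 3.** *There are $c,C>0$ such that every $z\in\mathbb E$ satisfies*
$$
E(t)\le e^{-2ct}E(0)+C\|\mathcal Lz\|\,\|z\|\qquad(0\le t\le1).
$$

*Proof.* Let $f=\mathcal Lz$. The momentum equation in (6) reads $\rho\partial_tu-\operatorname{div}(Tu-\pi I)=f_1-\mu\nabla f_2$. Test it with $u$, test the equation for $\partial_th$ with $-\sigma\Delta h$, and test $\Delta\eta=f_6$ with $-\eta$. The terms $\int_\Sigma\sigma u_3\Delta h$ and $\int_\Sigma\eta[\![\partial_3\eta]\!]$ cancel in the sum. With
$$
D=\int_\Omega\Big(\frac\mu2|\nabla u+\nabla u^\top|^2+|\nabla\eta|^2\Big),
$$
we obtain
$$
E'+D=\int_{\dot\Omega}\big((f_1-\mu\nabla f_2)\cdot u+f_2\pi-f_6\eta\big)+\int_\Sigma\big((f_3,f_4)\cdot u-\sigma f_5\Delta h-f_7[\![\partial_3\eta]\!]\big).
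$$
Here $p,r>2$, and $\eta$, $\Delta h$ and $f_7$ lie in $L_p(L_\infty)$. This justifies the computation and bounds the right side in $L_1(0,1)$ by $C\|f\|\|z\|$.

Let $\bar h$ be the mean of $h$. The Poincaré and trace inequalities give
$$
\sigma\|\nabla h\|_2^2=\int_\Sigma(h-\bar h)(f_7-\eta)\le C\|\nabla h\|_2\big(\|f_7\|_2+\|\nabla\eta\|_2\big).
$$
Korn's inequality applies to $u$, since $u=0$ on $S_2$. Hence $2cE\le D+\|f_7\|_2^2$ for some $c>0$. Integrate in time and use $\|f\|^2\le C\|f\|\|z\|$. ∎

Let $\mathbb E_0=\{z\in\mathbb E:z[0]=0\}$ and $\mathbb F_0=\{f\in\mathbb F:f_2(0)=0,\ f_3(0)=0\}$.

**Proposition 4.** *The operator $\mathcal L:\mathbb E_0\to\mathbb F_0$ is an isomorphism. Every $\xi\in X$ has an extension $z_*\in\mathbb E$ with $z_*[0]=\xi$ and $\|z_*\|\le C\|\xi\|_X$. Consequently,*
$$
\|z\|\le C\big(\|z[0]\|_X+\|\mathcal Lz\|\big)\qquad\text{for all }z\in\mathbb E.\tag{11}
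$$

*Proof.* Delete the term $-u_3$ from the equation for $\partial_th$ in (6). The resulting operator $\mathbb E_0\to\mathbb F_0$ is bijective: Lemma 2 determines $(h,\eta)$, and then (S) determines $(u,\pi)$.

The deleted term is compact. Indeed, $z\mapsto u$ is compact into $C([0,1];W^1_r(\Omega))$ by the Arzelà–Ascoli theorem, since $2-2/r>1$. So $\mathcal L$ is Fredholm of index zero.

If $z\in\mathbb E_0$ and $\mathcal Lz=0$, Lemma 3 gives $u=0$ and $\nabla h=0$. Then (6) gives, in turn, $\eta=0$, $h=0$ and $\pi=0$. So $\mathcal L$ is an isomorphism.

Now let $\xi=(u_0,h_0)\in X$. Lemma 2 extends $h_0$. To extend $u_0$, apply (S) with $f_1=0$ and
$$
f_2=e^{t\Delta_N}\operatorname{div}u_0\ \text{ in each }\Omega^\pm,\qquad f_3=-e^{t\Delta_D}([\![Tu_0]\!]e_3)'\ \text{ on }\Sigma .
$$
We check (5), using (A) and (B1).

* By even reflection in $x_3$, the first flow is a flow on a smooth manifold. It starts in $W_r^{1-2/r}$, so $f_2\in L_r(W^1_r(\dot\Omega))$. Also $\int_\Omega f_2=0$ and $\langle\partial_tf_2,\varphi\rangle=-\int_{\dot\Omega}\nabla f_2\cdot\nabla\varphi$. Thus $f_2\in W^1_r(\hat H_r^{-1})$.
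* The second flow starts in $W^{1-3/r}_r(\Sigma)$. No boundary condition is required there, because $1-3/r<1/r$. So $f_3\in\mathbb G^2$, and $f_3=0$ on $\partial\Sigma$.

Thus $z\mapsto z[0]$ is onto $X$, and the open mapping theorem gives the bound on $z_*$. For (11), take $\xi=z[0]$ and apply the isomorphism to $z-z_*$. ∎

The next proposition is the source of the exponential decay.

**Proposition 5.** *There are $M,C>0$ and $\kappa\in(0,1)$ such that the equivalent norm $|\xi|_*=\|\xi\|_X+M\sqrt{E(\xi)}$ on $X$ satisfies*
$$
|z[1]|_*\le\kappa\,|z[0]|_*+C\|\mathcal Lz\|
$$
*for every $z\in\mathbb E$ with $\int_\Sigma h(t)=0$ for all $t$.*

*Proof.* Write $x_j=\|z[j]\|_X$, $y=\sqrt E$ and $\ell=\|\mathcal Lz\|$. By Lemma 3, (11) and Young's inequality, for every $\varepsilon>0$,
$$
y(t)\le e^{-ct}y(0)+\varepsilon x_0+C_\varepsilon\ell .\tag{12}
$$
The function $tz$ has initial state $0$ and final state $z[1]$, and
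$$
\mathcal L(tz)=t\mathcal Lz+(\rho u,0,0,0,h,0,0).
$$
So (11) gives
$$
x_1\le C\|tz\|\le C\ell+C\sup_t\big(\|u(t)\|_r+\|h(t)\|_{Y_0}\big).
$$
As $h$ has mean zero and $q<2$, we have $\|h\|_{Y_0}\le C\|\nabla h\|_2\le Cy$. Also $\|u\|_r\le\varepsilon\|u\|_\infty+C_\varepsilon\|u\|_2$, and $\|u\|_\infty\le C(x_0+\ell)$ by (11). Hence $x_1\le\frac14x_0+C\sup y+C\ell$. By (12), there is then a constant $C_1$ with
$$
x_1\le\tfrac12x_0+C_1y(0)+C\ell .
$$
Choose $M$ so that $C_1+Me^{-c}<M$. Add $M$ times (12), with $t=1$ and $\varepsilon=1/(4M)$:
$$
x_1+My(1)\le\tfrac34x_0+(C_1+Me^{-c})\,y(0)+C\ell .
$$
This is the claim, with $\kappa=\max\{3/4,\ e^{-c}+C_1/M\}$. ∎

## 6. Proof of the theorem

The constants $C$ below do not depend on the small radius $R$.

**Step 1: one unit of time.** Let $\xi\in X$ be admissible with $\|\xi\|_X\le\delta_0$, and put
$$
\mathcal B=\{z\in\mathbb E:\ z[0]=\xi,\ \|z\|\le R\}.
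$$
Admissibility says exactly that $\mathcal F(z)\in\mathbb F_0$ for $z\in\mathcal B$. So Proposition 4 lets us define
$$
\Phi(z)=z-\mathcal L^{-1}\mathcal F(z),
$$
and $\Phi(z)[0]=\xi$. By (7), $\Phi$ has Lipschitz constant $CR\le\frac12$ if $R$ is small.

For the extension $z_*$ of $\xi$ we have $\|z_*\|+\|\Phi(z_*)\|\le C\delta_0$. So $\|\Phi(z)\|\le R/2+C\delta_0\le R$ on $\mathcal B$ if $\delta_0=\delta_0(R)$ is small. By Banach's fixed point theorem, $\mathcal B$ contains exactly one solution $z$.

Let $m$ be any constant with $\|z_m\|\le R$, and put $w=z-z_m$. Since $\mathcal F(z)=\mathcal F(z_m)=0$, estimate (7) gives $\|\mathcal Lw\|\le CR\|w\|$. Inserting this in (11) gives, for small $R$,
$$
\|w\|\le C\|w[0]\|_X,\qquad\|\mathcal Lw\|\le CR\|w[0]\|_X.\tag{13}
$$
The choice $m=0$ shows that $\|z\|\le C\|\xi\|_X$.

**Step 2: iteration.** Let $\xi=(u_0,h_0)$, and let $m$ be the mean of $h_0$. By Proposition 1, $h-m$ has mean zero at all times. Proposition 5 and (13) give
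$$
|w[1]|_*\le(\kappa+CR)\,|w[0]|_* .
$$
Fix $R$ so small that $e^{-\beta}:=\kappa+CR<1$.

Suppose the solution has been constructed up to time $n$, with $|w[n]|_*\le e^{-\beta n}|w[0]|_*$. Then $z[n]$ is admissible and its height has mean $m$. Its norm is at most $C\delta\le\delta_0$, if $\delta$ is small. So Step 1 continues the solution to $[n,n+1]$, and the bound holds for $n+1$.

By induction the solution is global. By (13),
$$
\|w\|_{\mathbb E(n,n+1)}\le Ce^{-\beta n}\|w[0]\|_X .
$$
Summing over $n$ and using the trace theorem gives (4).

**Step 3: uniqueness.** Let $\tilde z$ be any solution on $[0,t_1]$ with the same initial state. Let $t_0$ be the largest time up to which it agrees with $z$, and suppose $t_0<t_1$.

For small $k>0$ we have $\|\tilde z\|_{\mathbb E(t_0,t_0+k)}\le\delta$. By continuity, the admissible state $\tilde z[t_0+k]$ has norm at most $C\delta$. Continue from this state with the solution of Step 1. The result is a solution on $[t_0,t_0+1]$ of norm at most $C\delta\le R$. By the uniqueness in Step 1 it equals $z$. This contradicts the choice of $t_0$.

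**Step 4: the pressure jump.** The condition $r<7q/(6-q)$ is equivalent to $2+2/q-2/r<4-1/q-3s$. In this case (10) and the Sobolev embedding give $\nabla^2h\in\mathbb G$. We have $H(h)=\sum c_{ij}(\nabla h)\partial_i\partial_jh$ with $c_{ij}$ analytic, and $\mathbb M\cdot\mathbb G\subset\mathbb G$. So on each unit interval
$$
[\![\pi]\!]=e_3\cdot[\![T_hu]\!]N+\sigma H(h)\in\mathbb G. \qquad ∎
$$

## 7. A remark on the exponents

The local theorem [RW, Theorem 5.1] lists $q>19/10$ and $3<r<7/2$ without repeating the standing bound $r<7q/(6-q)$. That literal reading is also covered: *the theorem holds for all $p>6$, $9/5<q<2$ and $3<r<7/2$, and $[\![\pi]\!]\in\mathbb G$ whenever $q>19/10$.*

Take an auxiliary pair $(\tilde p,\tilde q)$, with $1/\tilde p$ slightly below $1/2-1/r$ and $\tilde q$ as follows.

* If (3) fails, let $1/\tilde q=1/3+2/(3r)$. Then $1/\tilde p+1/\tilde q>13/18=1/6+5/9$.
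* For the pressure jump, when $q>19/10$ and $r\ge7q/(6-q)$, take instead $1/\tilde q$ slightly below $1/6+7/(6r)$. Then $r<7\tilde q/(6-\tilde q)$ and $1/\tilde p+1/\tilde q>5/7>1/6+10/19$.

In both cases $(\tilde p,\tilde q,r)$ satisfies (3), $\tilde q>q$, and $1/\tilde p+1/\tilde q>1/p+1/q$. So $X$ embeds in the state space of the auxiliary exponents.

Run the proof with $\mathbb E$ and $\mathbb F$ replaced by their intersections over the two pairs. Lemma 2 holds for both pairs, with the same solution operators. So do the estimates (a) and (b) for $F_5,F_6,F_7$. The estimates for $F_1,\dots,F_4$ need only the auxiliary pair. Nothing else changes.

Uniqueness also holds in the original class. For fixed small $u$ and $h_0$, Lemma 2 and the implicit function theorem give a unique small solution $(h,\eta)$ of $F_5=F_6=F_7=0$ in the original class, and likewise in the intersection. So every small solution is small in the intersection, and Step 3 applies.
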